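\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\fr}{\mathcal{L}_{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Well-posedness of stochastic fractional conservation laws]
{A short proof of well-posedness for fractional conservation laws driven by L\'evy noise}
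\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bhauryal, Koley and Vallet on existence, uniqueness, $H^\lambda$-regularity and $L^1$-contraction of entropy solutions to fractional conservation laws with multiplicative L\'evy noise. We show that the constant in Kru\v{z}kov's inequality may be replaced by a real process subject to the same noise as the solution, and that the noise then drops out. One comparison with a Lipschitz approximation of the equation gives existence, uniqueness and stability together. Viscous regularization, Young measures and the kinetic formulation are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlinear transport, anomalous diffusion and random forcing occur together in many models from physics and finance. A basic equation with all three features is
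\begin{equation}\label{eq:main}
\begin{cases}
du-\operatorname{div} f(u)\,dt+\fr[u]\,dt=\sigma(u)\,dW(t)+\displaystyle\int_E\eta(u;z)\,\widetilde N(dz,dt) & \text{in }\Pi_T,\\
u(0,\cdot)=u_0 & \text{in }\Rd,
\end{cases}
\end{equation}
where $\Pi_T=\Rd\times(0,T)$ and $\fr=(-\Delta)^\lambda$, $0<\lambda<1$, is given by
\[
\fr[\varphi](x)=\mathrm{P.V.}\int_\Rd\big(\varphi(x)-\varphi(x+z)\big)\,\mu(dz),\qquad \mu(dz)=\frac{c_\lambda\,dz}{|z|^{d+2\lambda}}.
\]
The noises are defined relative to a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the usual conditions. The Gaussian part is $\sigma(u)\,dW=\sum_{j\ge1}g_j(u)\,dW_j$, with independent Brownian motions $W_j$. The jump part is driven by $\widetilde N=N-m(dz)\,dt$, where $N$ is a Poisson random measure, independent of $W$, over a countably generated $\sigma$-finite space $(E,\mathcal E,m)$.

Bhauryal, Koley \& Vallet \cite[Theorem 2.2]{BKV} proved that \eqref{eq:main} is well posed in the class of stochastic entropy solutions. The purpose of this paper is to give a simpler proof of their theorem.

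\subsection{Stochastic Balance Laws}
Without noise, the entropy theory is due to Kru\v{z}kov \cite{Kr} for conservation laws, and to Alibaud \cite{Al} and Cifani \& Jakobsen \cite{CJ} for their fractional counterparts. Additive noise was treated by Kim \cite{Kim}. For multiplicative noise, doubling the time variable produces anticipating stochastic integrals. Feng \& Nualart \cite{FN} dealt with them by strengthening the entropy condition. Bauzet et al.\ \cite{BVW} instead compared an entropy solution with a viscous one and used Young measures; see Biswas et al.\ \cite{BKM} for jump noise. Karlsen \& Storr{\o}sten \cite{KS} reorganized the Gaussian theory by admitting Malliavin differentiable Kru\v{z}kov constants. Debussche \& Vovelle \cite{DV} took a different route, based on the kinetic formulation.

The proof in \cite{BKV} is in the tradition of \cite{BVW,BKM}. A viscous problem is solved by time discretization, its solution is shown to lie in $H^2$, and Kato's inequality for Young measure limits is extracted from twenty terms by seven successive limits. For the local and stochastic terms, the reader is referred to earlier papers. The sequel \cite{BKV2} extends this method to degenerate fractional diffusion with Brownian noise. Kinetic theories for nonlocal equations, also with Brownian noise, were developed by Lv et al.\ \cite{LGW} and Chaudhary \cite{Ch}.

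\subsection{Stochastic Entropy Formulation}
It is convenient to treat the two noises as one. Let $\cU=\ell^2\oplus L^2(E,m)$, with elements $p=((p_j)_j,p(\cdot))$, and put
\[
\int_0^tp\,d\cM=\sum_{j\ge1}\int_0^tp_j\,dW_j+\int_0^t\!\!\int_Ep(z)\,\widetilde N(dz,ds),\qquad G(a)=\big((g_j(a))_j,\eta(a;\cdot)\big).
\]
The right-hand side of \eqref{eq:main} is then $G(u)\,d\cM$. For $\beta\in C^2(\R)$, $a\in\R$ and $p\in\cU$, the martingale coefficient and the correction term of the It\^o--L\'evy formula are
\begin{align*}
\cD_\beta(a,p)&=\Big(\big(\beta'(a)p_j\big)_j,\ \beta(a+p(\cdot))-\beta(a)\Big),\\
\cQ_\beta(a,p)&=\frac12\beta''(a)\sum_jp_j^2+\int_E\int_0^1(1-\tau)\,\beta''\big(a+\tau p(z)\big)\,p(z)^2\,d\tau\,m(dz).
\end{align*}
For $r>0$ we write $\fr=\mathcal L_{\lambda,r}+\fr^r$, where the two terms are the integrals over $|z|\le r$ and $|z|>r$ respectively. The operator $\fr^r$ is bounded on $L^2(\Rd)$. An \emph{entropy flux} $\zeta$ of $\beta$ is a primitive of $\beta'f'$. We can now recall \cite[Definition 1.3]{BKV}.

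\begin{defi}[Stochastic Entropy Solution]\label{def}
A square integrable, predictable, $L^2(\Rd)$-valued process $u$ is an entropy solution of \eqref{eq:main} if, for every $r>0$, every convex $0\le\beta\in C^2(\R)$ with flux $\zeta$, and every $0\le\psi\in C_c^{1,2}([0,\infty)\times\Rd)$, almost surely
\begin{equation}\label{eq:entropy}
\begin{aligned}
0\le{}&\int_\Rd\beta(u_0)\psi(0)\,dx+\int_{\Pi_T}\Big\{\beta(u)\partial_t\psi-\zeta(u)\cdot\nabla\psi-\beta(u)\mathcal L_{\lambda,r}[\psi]-\beta'(u)\,\psi\,\fr^r[u]\Big\}\,dx\,dt\\
&+\int_{\Pi_T}\cQ_\beta(u,G(u))\,\psi\,dx\,dt+\int_0^T\Big(\int_\Rd\cD_\beta(u,G(u))\,\psi\,dx\Big)\,d\cM .
\end{aligned}
\end{equation}
\end{defi}

\begin{rem}\label{rem:class}
As $u$ is only square integrable, \eqref{eq:entropy} is required only when its terms have a meaning. By this we understand that $\beta(u_0)\in L^1_{\rm loc}(\Rd)$ and that, almost surely, $\beta(u)$, $\beta'(u)\fr^r[u]$ and $\cQ_\beta(u,G(u))$ are locally integrable on $[0,T]\times\Rd$ and $\cD_\beta(u,G(u))\in L^2(0,T;L^1_{\rm loc}(\Rd;\cU))$. This is automatic when $\beta''$ is bounded. We prove existence for all such $\beta$. For uniqueness we use only smooth $\beta$ with $\beta''$ compactly supported.
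\end{rem}

\subsection{Scope and Outline of the Paper}
The proof has three ingredients.
\begin{itemize}
\item[(a)] \emph{The noise is removed first.} An inequality such as \eqref{eq:entropy} can be multiplied by any nonnegative It\^o process (Lemma \ref{lem:product}). It follows that Kru\v{z}kov's inequality holds in the mean, with no noise term, when the constant is replaced by a real process $V$ with $dV=b\,dt+G(V)\,d\cM$ (Proposition \ref{prop:kruzkov}).
\item[(b)] \emph{The approximate equation is Lipschitz.} We use Lax--Friedrichs differences for the flux and discard the small jumps of $\fr$, keeping $x$ continuous. Banach's fixed point theorem solves this equation, and the solution at a fixed point of space is a process $V$ as in (a).
\item[(c)] \emph{One estimate suffices.} Every entropy solution and every finer approximation is close to the approximation at scale $r$ (Proposition \ref{prop:kato}). The triangle inequality then gives both uniqueness and the Cauchy property, and the same estimate gives the contraction.
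\end{itemize}

Several of the underlying ideas are known. Comparing an arbitrary entropy solution with an approximate one, through a mollifier in the Kru\v{z}kov constant, comes from \cite{BVW}. The use of It\^o's product rule at a single time is modelled on \cite{DV} and on the relative energy inequality of Breit et al.\ \cite{BFH}. Random Kru\v{z}kov constants appear in \cite{KS}, as part of the definition of a solution. The discrete entropy inequality and the form of the comparison estimate go back to Crandall \& Majda \cite{CM} and Kuznetsov \cite{Ku}. Semi-discrete schemes with noise were analyzed in \cite{KMV,KV}, on the basis of the existing well-posedness theory. Dareiotis et al.\ \cite{DGG} construct entropy solutions of stochastic porous media equations from $L^1$-Cauchy sequences. We treat the large jumps of $\fr$ as in \cite{Al,CJ}, with a weight of the kind used by Bonforte \& V\'azquez \cite{BV}.

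Section \ref{sec:tech} contains the assumptions and the statements. The main theorem is proved in Section \ref{sec:proof}, and the approximate solutions are constructed in Section \ref{sec:approx}. Appendix \ref{app} verifies the properties of the weight. The continuous dependence and rate estimates of \cite{BKV}, which concern $BV$ data, are not considered here.

\section{Technical Framework and Statement of the Main Result}\label{sec:tech}

We write $N^2_w(0,T,H)$ for the space of square integrable predictable processes with values in a Hilbert space $H$. Elements of $N^2_w(0,T,L^2(\Rd))$ are regarded as jointly measurable functions of $(\omega,t,x)$. The norms of $L^2(\Rd)$ and $L^2(\Omega\times\Pi_T)$ are denoted by $\|\cdot\|_2$ and $\|\cdot\|$, and $C$ is a constant whose value may vary. We set $\sgn(0)=0$ and $F(a,c)=\sgn(a-c)(f(a)-f(c))$. Our assumptions are those of \cite[Theorem 2.2]{BKV}, except that the product structure imposed there on $(E,m)$ is not needed.
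\begin{itemize}
\item[(A.1)] $u_0\in L^2(\Rd)$ is deterministic.
\item[(A.2)] $f:\R\to\Rd$ is Lipschitz with constant $L_f$, and $f(0)=0$.
\item[(A.3)] $g_j(0)=0$ for all $j$, and $\sum_j|g_j(a)-g_j(c)|^2\le K|a-c|^2$.
\item[(A.4)] $\eta$ is measurable, $\eta(0;z)=0$, and $|\eta(a;z)-\eta(c;z)|\le\lambda^*\kappa(z)|a-c|$, where $0<\lambda^*<1$, $\kappa\in L^2(E,m)$ and $0\le\kappa\le1$.
\end{itemize}
Thus $G:\R\to\cU$ is Lipschitz and $G(0)=0$. Moreover, if $\beta\in C^2(\R)$ and $\beta''$ vanishes outside $[-S,S]$, then
\begin{equation}\label{eq:Q}
\big|\cQ_\beta\big(a-c,G(a)-G(c)\big)\big|\le CS^2\|\beta''\|_\infty\qquad\text{for all }a,c\in\R .
\end{equation}
Indeed, the left-hand side is at most $C\|\beta''\|_\infty|a-c|^2$. It vanishes unless $(1-\lambda^*)|a-c|\le S$, because $|a-c+\tau(\eta(a;z)-\eta(c;z))|\ge(1-\lambda^*)|a-c|$ for $0\le\tau\le1$.

We need stochastic calculus only for real-valued processes. An \emph{It\^o process} is a process
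\[
Z_t=Z_0+\int_0^tb^Z\,ds+\int_0^tq^Z\,d\cM,\qquad Z_0\in\R,\quad b^Z\in N^2_w(0,T,\R),\quad q^Z\in N^2_w(0,T,\cU).
\]
We identify it with its predictable process of left limits, which agrees with it for a.e.\ $t$. We use the It\^o--L\'evy formula (for $\beta\in C^2$ with $\beta',\beta''$ bounded), the product rule for It\^o processes $Y,Z$, and the Burkholder--Kunita inequality; see \cite[Section 4.4]{Ap}. They read
\begin{gather}
d\beta(Z)=\big(\beta'(Z)\,b^Z+\cQ_\beta(Z,q^Z)\big)\,dt+\cD_\beta(Z,q^Z)\,d\cM,\label{eq:ito}\\
\E[Y_tZ_t]=Y_0Z_0+\E\int_0^t\big(b^YZ+Yb^Z+\langle q^Y,q^Z\rangle_\cU\big)\,ds,\label{eq:product}\\
\E\Big|\int_0^tq\,d\cM\Big|^4\le C\,\E\int_0^t\Big(\|q\|_\cU^4+\int_Eq(z)^4\,m(dz)\Big)\,ds\qquad(t\le T).\label{eq:kunita}
\end{gather}

Next we describe the approximation. Let $(e_i)$ be the canonical basis of $\Rd$. For $0<h\le r$, set
\begin{align*}
\nabla_h\varphi(x)&=\Big(\frac{\varphi(x+he_i)-\varphi(x-he_i)}{2h}\Big)_{1\le i\le d},\\
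\cB_{h,r}[\varphi](x)&=\frac{L_f}{2h}\sum_{i,\pm}\big(\varphi(x)-\varphi(x\pm he_i)\big)+\int_{h<|z|\le r}\big(\varphi(x)-\varphi(x+z)\big)\,\mu(dz),\\
\cA_h[v]&=\nabla_h\cdot f(v)-\cB_{h,r}[v]-\fr^r[v].
\end{align*}
The operator $\nabla_h$ is antisymmetric, $\cB_{h,r}$ is symmetric, and $\cA_h$ does not depend on $r$. We also put $\nabla_0=\nabla$ and $\cB_{0,r}=\mathcal L_{\lambda,r}$. By Taylor's formula and the symmetry of $\mu$, for $0\le h\le r\le1$,
\begin{equation}\label{eq:taylor}
|\nabla_h\varphi(x)-\nabla\varphi(x)|+|\cB_{h,r}[\varphi](x)|\le C\eps_r\sup_{|z|\le1}|D^2\varphi(x+z)|,\qquad \eps_r:=r+r^{2-2\lambda}.
\end{equation}
For $v\in L^2(\Rd)$, $0<h\le r$ and convex $\beta\in C^2(\R)$, we have the pointwise inequality
\begin{equation}\label{eq:cell}
\beta'(v)\,\cA_h[v]\le\nabla_h\cdot\zeta(v)-\cB_{h,r}[\beta(v)]-\beta'(v)\,\fr^r[v].
\end{equation}
To see this, write
\[
\big(\cA_h[v]+\fr^r[v]\big)(x)=\frac1{2h}\sum_{i,\pm}\int_{v(x)}^{v(x\pm he_i)}\big(L_f\pm f_i'(a)\big)\,da+\int_{h<|z|\le r}\int_{v(x)}^{v(x+z)}da\,\mu(dz).
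\]
The integrands are nonnegative and $\beta'$ is nondecreasing. Hence, after multiplication by $\beta'(v(x))$, each integral can only increase if we replace $\beta'(v(x))$ by $\beta'(a)$, and this gives \eqref{eq:cell}. The same argument applies to $\beta=|\cdot-c|$, with $\beta'=\sgn(\cdot-c)$ and $\zeta=F(\cdot,c)$.

We denote by $(\mathrm E_{h,r})$ the inequality \eqref{eq:entropy} with $\nabla\psi$ and $\mathcal L_{\lambda,r}[\psi]$ replaced by $\nabla_h\psi$ and $\cB_{h,r}[\psi]$. Thus $(\mathrm E_{0,r})$ is \eqref{eq:entropy} itself.

\begin{thm}[Existence of Approximate Solutions]\label{thm:approx}
Assume {\rm(A.1)--(A.4)} and let $h>0$. There is $u_h\in N^2_w(0,T,L^2(\Rd))$ such that, for a.e.\ $x$, $u_h(\cdot,x)$ is an It\^o process in $L^4(\Omega\times(0,T))$ with
\begin{equation}\label{eq:scheme}
du_h(t,x)=\cA_h[u_h(t)](x)\,dt+G(u_h(t,x))\,d\cM,\qquad u_h(0,x)=u_0(x).
\end{equation}
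It satisfies $(\mathrm E_{h,r})$ for all $r\ge h$, all $0\le\psi\in C_c^{1,2}([0,T)\times\Rd)$, and all convex $\beta\in C^2(\R)$, of any sign, with $\beta''$ compactly supported. Moreover, with $C$ independent of $h$,
\begin{equation}\label{eq:energy}
\|u_h\|^2+\E\int_{\Pi_T}\int_{|z|>h}|u_h(t,x+z)-u_h(t,x)|^2\,\mu(dz)\,dx\,dt\le C\|u_0\|_2^2 .
\end{equation}
\end{thm}

The main result is the following theorem of \cite{BKV}.

\begin{thm}[Existence and Uniqueness]\label{thm:main}
Assume {\rm(A.1)--(A.4)}. Then \eqref{eq:main} has a stochastic entropy solution $u$, and $u\in L^2(\Omega\times(0,T);H^\lambda(\Rd))$. Two entropy solutions with the same initial datum coincide almost surely for a.e.\ $t$. If $u$ and $v$ are entropy solutions with data $u_0,v_0\in L^2(\Rd)$ and $u_0-v_0\in L^1(\Rd)$, then for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:contraction}
\E\int_\Rd|u(t,x)-v(t,x)|\,dx\le\int_\Rd|u_0-v_0|\,dx .
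\end{equation}
\end{thm}

We close this section with the weights used in the proof. For $R\ge1$, let
\[
w_R(y)=\big(1+|y/R|^2\big)^{-(d+2\lambda)/2}.
\]
Then $w_R\in L^1\cap L^2$, and $w_R\uparrow1$ as $R\to\infty$. We check in Appendix \ref{app} that, for all $r>0$,
\begin{gather}
\sup_{|z|\le1}\big(w_R+|\nabla w_R|+|D^2w_R|\big)(y+z)\le Cw_R(y),\label{eq:w1}\\
L_f|\nabla w_R|-\fr^r[w_R]\le c_Rw_R,\qquad c_R=C\big(R^{-1}+R^{-2\lambda}\big),\label{eq:w2}
\end{gather}
with $C$ independent of $r$ and $R$.

\section{Proof of Theorem \ref{thm:main}: Existence and Uniqueness of Entropy Solutions}\label{sec:proof}

\subsection{Kato's Inequality}\label{sec:kato}
In this subsection $0<r\le1$, and $u$ is either an entropy solution of \eqref{eq:main}, in which case we put $h=0$, or the approximation $u_h$ with $0<h\le r$. In both cases $u$ satisfies $(\mathrm E_{h,r})$.

We begin with a one-sided version of the product rule \eqref{eq:product}. Its hypothesis is the weak form of ``$dX\le dY$ and $X_0\le Y_0$''. No regularity in time is asked of $X$.

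\begin{lem}\label{lem:product}
Let $Y$ and $Z$ be It\^o processes with $Z\ge0$, and let $X\in N^2_w(0,T,\R)$. Suppose that, for each $0\le\theta\in C_c^1([0,T))$, almost surely
\[
\theta(0)Y_0+\int_0^T\theta'X\,dt+\int_0^T\theta\,dY\ge0 .
\]
Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:XZ}
\E[X_tZ_t]\le Y_0Z_0+\E\int_0^t\big(b^YZ+Xb^Z+\langle q^Y,q^Z\rangle_\cU\big)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Put $A=Y-X$. After an integration by parts, the hypothesis reads $\int_0^T\theta'A\,dt\le0$. This contains no stochastic integral and is continuous in $\theta\in C^1([0,T])$. By separability, it holds for all $\theta$ outside a single null set. By mollification, it extends to all Lipschitz $\theta\ge0$ vanishing near $T$. We may therefore let the test function depend on $\omega$.

Set $Z_t=Z_T$ and $b^Z_t=0$ for $t>T$. Let $Z^\eps_t$ and $b^\eps_t$ be the averages of $Z$ and $b^Z$ over $[t,t+\eps]$. Then $\frac d{dt}Z^\eps_t=(Z_{t+\eps}-Z_t)/\eps$ differs from $b^\eps_t$ by a martingale increment, which is orthogonal to the $\mathcal F_t$-measurable variable $A_t$. Testing with $\theta Z^\eps$, where $\theta$ is deterministic, and taking expectations, we get
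\[
\E\int_0^T\big(\theta'Z^\eps+\theta\,b^\eps\big)A\,dt\le0 .
\]
As $\eps\to0$, $Z^\eps\to Z$ and $b^\eps\to b^Z$ in $L^2(\Omega\times(0,T))$. Choosing $\theta(t)=\int_t^T\chi$ with an arbitrary $0\le\chi\in C_c(0,T)$, we find that $\E[A_tZ_t]\ge\E\int_0^tA\,b^Z\,ds$ for a.e.\ $t$. Subtract this from \eqref{eq:product}.
\end{proof}

The next proposition is the only place where two noise terms interact.

\begin{prop}\label{prop:kruzkov}
Let $V\in L^4(\Omega\times(0,T))$ be an It\^o process with $dV=b\,dt+G(V)\,d\cM$, and let $0\le\varphi\in C_c^2(\Rd)$. Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:kruzkov}
\begin{aligned}
&\E\int_\Rd|u(t)-V_t|\,\varphi\,dx\le\int_\Rd|u_0-V_0|\,\varphi\,dx\\
&\qquad-\E\int_0^t\!\!\int_\Rd\Big\{F(u,V)\cdot\nabla_h\varphi+|u-V|\,\cB_{h,r}[\varphi]+\sgn(u-V)\big(\fr^r[u]+b\big)\varphi\Big\}\,dx\,ds .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
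Let $\varsigma$ be a standard even mollifier on $\R$ at scale $\xi$, supported in $[-\xi,\xi]$. Put $\beta=|\cdot|\star\varsigma$ and $\gamma=\beta\star\varsigma$. Then $\beta\ge0$, $\beta''=2\varsigma$, $0\le\gamma''\le C\xi^{-1}\mathbf 1_{[-2\xi,2\xi]}$, and
\begin{equation}\label{eq:tensor}
\gamma(a-c)=\int_\R\Phi_k(a,c)\,dk,\qquad\Phi_k(a,c):=\beta(a-k)\,\varsigma(c-k).
\end{equation}
For an entropy $H$ with flux $\zeta_H$, write
\[
\cI(H)=-\int_\Rd\Big\{\zeta_H(u)\cdot\nabla_h\varphi+H(u)\,\cB_{h,r}[\varphi]+H'(u)\,\varphi\,\fr^r[u]\Big\}\,dx .
\]
This does not depend on the additive constant in $\zeta_H$, and it is linear in $H$.

\smallskip
\noindent{\bf Step 1} (The product inequality). Fix $k\in\R$. Define $X=\int\beta(u-k)\varphi\,dx$ and $Z=\varsigma(V-k)$, and define $Y$ by $Y_0=\int\beta(u_0-k)\varphi\,dx$ and
\[
b^Y=\cI(\beta(\cdot-k))+\int_\Rd\cQ_\beta(u-k,G(u))\,\varphi\,dx,\qquad q^Y=\int_\Rd\cD_\beta(u-k,G(u))\,\varphi\,dx .
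\]
By \eqref{eq:ito},
\[
b^Z=\varsigma'(V-k)\,b+\cQ_\varsigma(V-k,G(V)),\qquad q^Z=\cD_\varsigma(V-k,G(V)).
\]
Both $\cQ$-terms are bounded, by \eqref{eq:Q} with $c=0$ applied to $\beta(\cdot-k)$ and $\varsigma(\cdot-k)$. So all these processes are square integrable. The hypothesis of Lemma \ref{lem:product} is exactly $(\mathrm E_{h,r})$ for the entropy $\beta(\cdot-k)$ and the test function $\theta(t)\varphi(x)$. Hence \eqref{eq:XZ} holds.

\smallskip
\noindent{\bf Step 2} (Integration in $k$). By Fubini's theorem, for a.e.\ $t$ the inequality \eqref{eq:XZ} holds for a.e.\ $k$. Note that $Z$, $b^Z$ and $q^Z$ vanish for $|k|>2|V|+\xi$. Since $\beta'$, $\beta''$ are bounded and $\varsigma,\varsigma',\varsigma''$ are integrable, we have, with $C$ depending on $\xi,\varphi,h,r$,
\[
\int_\R\big(|b^YZ|+|Xb^Z|+|\langle q^Y,q^Z\rangle_\cU|\big)\,dk\le C\|u\|_2^2+C\big(1+|b|+V^2\big)\big(1+|V|+\|u\|_2\big).
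\]
The right-hand side is integrable on $\Omega\times(0,T)$, so we may integrate \eqref{eq:XZ} in $k$ under all the other integrals.

Consider the terms that come from the noise. With $a=u(s,x)$, $c=V_s$, $p=G(a)$ and $q=G(c)$, their total coefficient in front of $\varphi(x)$ is
\begin{align*}
&\cQ_\beta(a-k,p)\,\varsigma(c-k)+\beta(a-k)\,\cQ_\varsigma(c-k,q)+\big\langle\cD_\beta(a-k,p),\cD_\varsigma(c-k,q)\big\rangle_\cU\\
&\quad=\frac12\sum_j(p_j\partial_a+q_j\partial_c)^2\Phi_k(a,c)\\
&\qquad+\int_E\Big\{\Phi_k\big(a+p(z),c+q(z)\big)-\Phi_k(a,c)-\big(p(z)\partial_a+q(z)\partial_c\big)\Phi_k(a,c)\Big\}\,m(dz),
\end{align*}
where $p$ and $q$ are held fixed in the differentiations. The right-hand side is linear in $\Phi_k$. By \eqref{eq:tensor}, its integral in $k$ is therefore $\cQ_\gamma(a-c,p-q)$. By \eqref{eq:Q}, this is at most $C\xi$, with $C$ independent of $\xi$.

For the remaining terms, \eqref{eq:tensor} gives
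\[
\int_\R\cI(\beta(\cdot-k))\,\varsigma(V-k)\,dk=\cI(\gamma(\cdot-V)),\qquad\int_\R\beta(u-k)\,\varsigma'(V-k)\,dk=-\gamma'(u-V).
\]
Altogether, for a.e.\ $t$,
\begin{align*}
\E\int_\Rd\gamma(u(t)-V_t)\,\varphi\,dx\le{}&\int_\Rd\gamma(u_0-V_0)\,\varphi\,dx+CT\xi\|\varphi\|_{L^1}\\
&+\E\int_0^t\Big\{\cI(\gamma(\cdot-V))-\int_\Rd\gamma'(u-V)\,b\,\varphi\,dx\Big\}\,ds .
\end{align*}

\smallskip
\noindent{\bf Step 3} (The limit $\xi\to0$). Along a sequence $\xi\to0$, we have $\gamma\to|\cdot|$ uniformly, and $\gamma'\to\sgn$ everywhere with $|\gamma'|\le1$. The flux $\int_V^u\gamma'(a-V)f'(a)\,da$ differs from $F(u,V)$ by at most $2L_f\xi$. Dominated convergence now gives \eqref{eq:kruzkov}.
\end{proof}

The rest of the comparison is a deterministic computation. Let $\varrho_\delta$, $0<\delta\le1$, be a standard mollifier on $\Rd$ supported in $\{|x|\le\delta\}$. For $\phi_1,\phi_2\in L^2(\Rd)$, put
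\[
D_{\delta,R}(\phi_1,\phi_2)=\iint|\phi_1(x)-\phi_2(y)|\,\varrho_\delta(x-y)\,w_R(y)\,dx\,dy .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:delta}
\Big|D_{\delta,R}(\phi_1,\phi_2)-\int_\Rd|\phi_1-\phi_2|\,w_R\,dy\Big|\le\|w_R\|_2\sup_{|z|\le\delta}\|\phi_1(\cdot+z)-\phi_1\|_2\underset{\delta\to0}\longrightarrow0 .
\end{equation}

\begin{prop}\label{prop:kato}
Let $v_r$ be the approximate solution with step $r$ and initial datum $v_0\in L^2(\Rd)$. Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:kato}
\E\,D_{\delta,R}\big(u(t),v_r(t)\big)\le e^{c_Rt}\Big(D_{\delta,R}(u_0,v_0)+C_{\delta,R}\,\eps_r\big(\|u\|+\|v_0\|_2\big)\Big),
\end{equation}
where $C_{\delta,R}$ does not depend on $h$, $r$, $u$ or $v_0$.
\end{prop}

\begin{proof}
Write $v=v_r$, $w=w_R$, $\varphi(x,y)=\varrho_\delta(x-y)w(y)$ and $U(x,y)=u(s,x)-v(s,y)$. For a.e.\ $y$, apply Proposition \ref{prop:kruzkov} with $V=v(\cdot,y)$, $b=\cA_r[v](y)$ and the test function $\varphi(\cdot,y)$. Then integrate in $y$, using Fubini's theorem for the exceptional times as before. All the integrals converge absolutely because $w\in L^2$.

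To bound the term containing $b$, fix $x$ and use \eqref{eq:cell} with $h=r$ and $\beta=|\cdot-u(s,x)|$. Since $F$ is symmetric, this gives
\[
-\int\sgn(U)\,\cA_r[v]\,\varphi\,dy\le-\int\Big\{F(u,v)\cdot\nabla^y_r\varphi+|U|\,\cB^y_{r,r}[\varphi]-\sgn(U)\,\fr^r[v]\,\varphi\Big\}\,dy ,
\]
where the superscripts $x,y$ indicate the variable on which an operator acts. Hence, for a.e.\ $t$,
\[
\E\,D_{\delta,R}(u(t),v(t))\le D_{\delta,R}(u_0,v_0)+\E\int_0^t(I_1+I_2)\,ds,
\]
with
\begin{align*}
I_1&=-\iint\Big\{F(u,v)\cdot\big(\nabla^x_h+\nabla^y_r\big)\varphi+|U|\,\big(\cB^x_{h,r}+\cB^y_{r,r}\big)[\varphi]\Big\}\,dx\,dy,\\
I_2&=\iint\int_{|z|>r}\sgn(U(x,y))\,\big(U(x+z,y+z)-U(x,y)\big)\,\varphi(x,y)\,\mu(dz)\,dx\,dy .
\end{align*}

In $I_1$ we have $|F(u,v)|\le L_f|U|$ and $(\nabla^x+\nabla^y)\varphi=\varrho_\delta(x-y)\nabla w(y)$. By \eqref{eq:taylor} and \eqref{eq:w1},
\[
I_1\le\iint|U|\,\varrho_\delta(x-y)\,L_f|\nabla w(y)|\,dx\,dy+C_\delta\,\eps_r\iint_{|x-y|\le2}|U|\,w(y)\,dx\,dy ,
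\]
and the last integral is at most $C\|w\|_2(\|u(s)\|_2+\|v(s)\|_2)$.

In $I_2$ we use $\sgn(a)(c-a)\le|c|-|a|$, and translate $(x,y)$ by $(-z,-z)$ in the term containing $|U(x+z,y+z)|$. This leaves $\varrho_\delta(x-y)$ unchanged. Since $\mu$ is even, we obtain
\[
I_2\le-\iint|U|\,\varrho_\delta(x-y)\,\fr^r[w](y)\,dx\,dy .
\]

By \eqref{eq:w2}, it follows that
\[
I_1+I_2\le c_R\,D_{\delta,R}(u(s),v(s))+C_{\delta,R}\,\eps_r\big(\|u(s)\|_2+\|v(s)\|_2\big).
\]
Gronwall's lemma and \eqref{eq:energy} give \eqref{eq:kato}.
\end{proof}

\subsection{Uniqueness of Entropy Solution and Convergence of the Approximations}\label{sec:unique}
Let $0<r\le1$. Let each of $u$ and $\tilde u$ be either an entropy solution or an approximate solution with step at most $r$, both with datum $u_0$. We have
\[
|u(x)-\tilde u(x)|\le|u(x)-u_r(y)|+|\tilde u(x)-u_r(y)|,
\]
and $w_1(x)\le Cw_1(y)$ for $|x-y|\le1$. Two applications of \eqref{eq:kato}, with $v_0=u_0$ and $R=1$, therefore give
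\begin{equation}\label{eq:diam}
\E\int_{\Pi_T}|u-\tilde u|\,w_1\,dx\,dt\le C\,D_{\delta,1}(u_0,u_0)+C_\delta\,\eps_r\big(\|u\|+\|\tilde u\|+\|u_0\|_2\big).
\end{equation}
By \eqref{eq:delta} and \eqref{eq:energy}, the right-hand side can be made as small as we wish by choosing first $\delta$ and then $r$. This has two consequences.
\begin{itemize}
\item[(a)] Any two entropy solutions with datum $u_0$ agree a.e.\ on $\Omega\times\Pi_T$.
\item[(b)] As $h\to0$, the family $(u_h)$ is Cauchy in $L^1(\Omega\times\Pi_T;\,w_1\,d\mathbb P\,dx\,dt)$.
\end{itemize}

\subsection{Existence of Entropy Solution}\label{sec:exist}
Let $u$ be the limit in (b), and let $h\to0$ along a sequence for which $u_h\to u$ a.e. Then $u$ is predictable, and Fatou's lemma in \eqref{eq:energy} shows that $u\in L^2(\Omega\times(0,T);H^\lambda(\Rd))$.

It remains to verify \eqref{eq:entropy} for a given $r>0$. We may assume that $\psi$ vanishes near $t=T$. Otherwise, apply the result to $\chi_n(t)\psi$, where the $\chi_n$ are smooth nonincreasing cut-offs with $\chi_n\uparrow\mathbf 1_{[0,T)}$, discard the nonpositive term $\beta(u)\psi\chi_n'$, and let $n\to\infty$. We normalize all entropy fluxes to vanish at $0$.

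\smallskip
\noindent{\bf Step 1} ($\beta''$ compactly supported). A bounded sequence in $L^2$ that converges a.e.\ also converges weakly. Hence $u_h$, $\beta(u_h)-\beta(0)$, $\zeta(u_h)$ and $\cD_\beta(u_h,G(u_h))$ converge weakly in $L^2$ over $\Omega\times\Pi_T$ to the same expressions in $u$. The operator $\fr^r$ and the map $H\mapsto\int_0^T(\int H\psi\,dx)\,d\cM$, with values in $L^2(\Omega)$, are bounded and linear. They therefore preserve weak convergence.

The functions $\beta'$ and $a\mapsto\cQ_\beta(a,G(a))$ are continuous and bounded, the latter by \eqref{eq:Q}. So $\beta'(u_h)\psi$ and $\cQ_\beta(u_h,G(u_h))\psi$ converge strongly in $L^2(\Omega\times\Pi_T)$. Finally, $\nabla_h\psi\to\nabla\psi$ and $\cB_{h,r}[\psi]\to\mathcal L_{\lambda,r}[\psi]$ uniformly, with supports in a fixed compact set.

We can thus multiply $(\mathrm E_{h,r})$ by the indicator of an arbitrary event, take expectations and let $h\to0$. This proves \eqref{eq:entropy} for these $\beta$, whatever their sign.

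\smallskip
\noindent{\bf Step 2} (General $\beta$). Let $\beta$ be as in Remark \ref{rem:class}, and let $\beta_*$ be its tangent at $0$. Let $\beta_n$ have the same tangent at $0$, with $\beta_n''$ continuous and compactly supported, $0\le\beta_n''\le\beta''$, and $\beta_n''=\beta''$ on $[-n,n]$. Then $\beta_n(a)$, $\beta_n'(a)$ and $\cQ_{\beta_n}(a,G(a))$ lie between the corresponding quantities for $\beta_*$ and $\beta$. So does each component of $\cD_{\beta_n}(a,G(a))$, because $a$ and $a+\eta(a;z)$ have the same sign. Also,
\[
|\zeta_n(a)|\le L_f\big(\beta(a)-\beta_*(a)+|\beta'(0)a|\big).
\]
All these quantities equal those for $\beta$ once $n\ge2|a|$. By dominated convergence, we may let $n\to\infty$ in \eqref{eq:entropy} written for $\beta_n$: the Lebesgue integrals converge almost surely and the stochastic integral converges in probability. Hence $u$ is an entropy solution.

\subsection{Stability of the Entropy Solution}
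Let $u$ and $v$ be entropy solutions with data $u_0$ and $v_0$. By Subsections \ref{sec:unique} and \ref{sec:exist}, $v$ is the limit of its approximations $v_r$. Since $w_R\le R^{d+2\lambda}w_1$, along a sequence $r\to0$ we have, for a.e.\ $t$,
\[
\E\,\big|D_{\delta,R}(u(t),v_r(t))-D_{\delta,R}(u(t),v(t))\big|\le\E\int_\Rd|v_r(t)-v(t)|\,w_R\,dy\longrightarrow0 .
\]
In \eqref{eq:kato}, let $r\to0$ and then $\delta\to0$ along sequences. By \eqref{eq:delta} and dominated convergence,
\[
\E\int_\Rd|u(t)-v(t)|\,w_R\,dx\le e^{c_Rt}\int_\Rd|u_0-v_0|\,w_R\,dx\qquad\text{for a.e. }t .
\]
As $R\to\infty$ through the integers, $c_R\to0$ and $w_R\uparrow1$. Monotone convergence gives \eqref{eq:contraction}, and Theorem \ref{thm:main} follows. \qed

\section{Proof of Theorem \ref{thm:approx}: Existence of Approximate Solutions}\label{sec:approx}

\subsection{Existence}
For $\alpha>0$, let $\mathcal X$ be the Banach space of functions $v(\omega,t,x)$, measurable for the product of the predictable and Borel $\sigma$-fields, such that
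\[
\|v\|_{\mathcal X}^2=\int_\Rd\Big(\E\int_0^Te^{-\alpha t}|v(t,x)|^4\,dt\Big)^{1/2}dx<\infty .
\]
By H\"older's inequality, $\mathcal X\subset N^2_w(0,T,L^2(\Rd))$. We have $\cA_h[0]=0$ and $|\cA_h[v]-\cA_h[\tilde v]|\le\nu_h\star|v-\tilde v|$ for a finite measure $\nu_h$ on $\Rd$. By Minkowski's inequality, $\cA_h$ is Lipschitz on $\mathcal X$, uniformly in $\alpha$. For a.e.\ $x$, define the It\^o process
\[
\mathcal Tv(t,x)=u_0(x)+\int_0^t\cA_h[v(s)](x)\,ds+\int_0^tG(v(s,x))\,d\cM .
\]
By \eqref{eq:kunita} and the bound $\kappa^4\le\kappa^2$,
\[
\E|\mathcal Tv-\mathcal T\tilde v|^4(t,x)\le C\,\E\int_0^t\Big(|\cA_h[v]-\cA_h[\tilde v]|^4+|v-\tilde v|^4\Big)(s,x)\,ds .
\]
The same estimate shows that $\mathcal Tv(\cdot,x)\in L^4$ depends continuously on $u_0(x)$, $\cA_h[v](\cdot,x)$ and $v(\cdot,x)$, and hence measurably on $x$. Multiplying by $e^{-\alpha t}$ and integrating, we obtain
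\[
\|\mathcal Tv-\mathcal T\tilde v\|_{\mathcal X}\le C_h\,\alpha^{-1/4}\|v-\tilde v\|_{\mathcal X}.
\]
Since $\mathcal T0=u_0\in\mathcal X$, the map $\mathcal T$ is a contraction of $\mathcal X$ for large $\alpha$. Its fixed point $u_h$ solves \eqref{eq:scheme}.

\subsection{Entropy Inequality}
Let $\beta$, $\psi$ and $r$ be as in the theorem. For a.e.\ $x$, apply \eqref{eq:ito} to $\beta(u_h(\cdot,x))$ and integrate by parts in time against $\psi(\cdot,x)$:
\[
0=\beta(u_0)\psi(0)+\int_0^T\Big\{\beta(u_h)\partial_t\psi+\big(\beta'(u_h)\cA_h[u_h]+\cQ_\beta(u_h,G(u_h))\big)\psi\Big\}\,dt+\int_0^T\cD_\beta(u_h,G(u_h))\,\psi\,d\cM .
\]
Now integrate in $x$. The stochastic integral is a bounded linear map into $L^2(\Omega)$, so it commutes with this integration. Using \eqref{eq:cell} and moving $\nabla_h$ and $\cB_{h,r}$ onto $\psi$, we obtain $(\mathrm E_{h,r})$.

\subsection{A Priori Estimates}
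Take $\beta(a)=a^2/2$, $\zeta(0)=0$ and $r=h$ in \eqref{eq:cell}. For $v\in L^2(\Rd)$, the functions $\beta(v)$ and $\zeta(v)$ are integrable, so their finite differences have integral zero. Therefore
\[
2\int_\Rd v\,\cA_h[v]\,dx\le-2\int_\Rd v\,\fr^h[v]\,dx=-\int_\Rd\int_{|z|>h}|v(x+z)-v(x)|^2\,\mu(dz)\,dx .
\]
Apply \eqref{eq:product} with $Y=Z=u_h(\cdot,x)$ and integrate in $x$. This yields
\[
\E\|u_h(t)\|_2^2+\E\int_0^t\!\!\int_\Rd\int_{|z|>h}|u_h(s,x+z)-u_h(s,x)|^2\,\mu(dz)\,dx\,ds\le\|u_0\|_2^2+C\int_0^t\E\|u_h(s)\|_2^2\,ds ,
\]
where $C$ depends only on the Lipschitz constant of $G$. Gronwall's lemma gives \eqref{eq:energy}. \qed

\appendix
\section{On the Weight Function}\label{app}

Let $w=w_1$. Direct differentiation gives $|\nabla w|+|D^2w|\le Cw$. In particular, $\log w$ is Lipschitz. By scaling, we obtain \eqref{eq:w1} and $|\nabla w_R|\le CR^{-1}w_R$. Since
\[
\fr^r[w_R](y)=R^{-2\lambda}\,\fr^{r/R}[w](y/R),
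\]
the bound \eqref{eq:w2} follows once we show that $-\fr^r[w]\le Cw$ uniformly in $r>0$.

On $\{r<|z|\le1\}$ we use Taylor's formula, the symmetry of $\mu$ and \eqref{eq:w1}. On $\{|z|>1\}$ we use $\mu(dz)\le Cw(z)\,dz$. This gives
\[
-\fr^r[w](y)\le Cw(y)\int_{|z|\le1}|z|^2\,\mu(dz)+C\int_\Rd w(y+z)\,w(z)\,dz .
\]
One of $|z|$ and $|y+z|$ is at least $|y|/2$, so $w(y+z)w(z)\le w(y/2)\big(w(z)+w(y+z)\big)$. Since $w(y/2)\le2^{d+2\lambda}w(y)$ and $w\in L^1(\Rd)$, the last integral is at most $Cw(y)$, as required.

\end{document}
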